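# The highest percolation thresholds on 3-dimensional lattices with 3 nearest neighbors

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how close to 1 the percolation threshold of a 3-dimensional lattice with 3 nearest neighbors can be when 2-coordinated sites, and all clusters that act like them, are forbidden. With $N$ sites per unit cell, the highest site and bond thresholds are both $1-\Theta(N^{-1/2})$. This remains true when short rings are forbidden as well. If instead all bonds meet at $120^\circ$, as in the lattices simulated by Tran, Yoo, Stahlheber and Small, the thresholds stay a fixed distance below 1, whatever the unit cell or the bond lengths.

## I. Introduction

In percolation, the sites or bonds of a network are independently open with probability $p$, and an infinite open cluster appears once $p$ exceeds a threshold. We write $p_c^s$ and $p_c^b$ for the site and bond thresholds. On familiar lattices both rise as the coordination number $z$ falls, a trend summarized by the empirical formula of Galam and Mauger [1].

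Tran, Yoo, Stahlheber and Small [2] followed this trend down to $z=3$. They simulated the lattices (10,3)-a, (10,3)-b and (8,3)-a of Wells [3], and found site thresholds near 0.57 and bond thresholds near 0.55. They asked how high the threshold of a 3D lattice with $z=3$ can be if one does not insert 2-coordinated sites. A modest increase is easy to obtain. Replacing each site of (10,3)-a by a triangle gives a lattice whose site threshold is the square root of the original bond threshold, about 0.742. The difficulty is to find the ceiling.

Later numerical work treated 3D lattices that do contain 2-coordinated sites [4], and large families of planar tilings [5]. On the rigorous side, thresholds are known to stay uniformly below 1 on graphs of superlinear growth whose sites are all equivalent [6–8]. That result does not extend to crystals with many inequivalent sites, and we know of no earlier sharp bound in terms of the size of the cell.

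We answer the question for two meanings of a "simple" lattice. If simplicity means that no finite cluster hangs on fewer than three bonds, the highest threshold with $N$ sites per cell is $1-\Theta(N^{-1/2})$. The upper bound is a counterpart, for infinite lattices, of the reliability bounds for finite graphs in [9]. If simplicity means $120^\circ$ bond angles, there is a universal ceiling below 1.

Below we first define the two classes and construct lattices with high thresholds. We then develop four tools, use them to prove the two bounds, and compare the bounds with the simulated values. No simulation enters the proofs.

## II. The lattices under study

### A. Chain-free lattices

A *lattice* $X$ is a connected graph with finite coordination numbers on which the translations $\mathbb Z^3$ act freely, with $N$ classes of sites. Identifying translates gives a finite *cell graph* $Q$ with $N$ sites, possibly with loops and multiple bonds. Each bond of $Q$ has infinitely many *copies* in $X$. Each closed walk in $Q$ lifts to a walk in $X$ whose ends differ by a translation, called its *displacement*.

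For a finite set of sites $S$, let $\partial S$ be the set of bonds with exactly one end in $S$. We call $X$ *chain-free* if $|\partial S|\ge3$ for every finite nonempty $S$. This excludes 2-coordinated sites, and also larger clusters that could be strung along a bond in their place.

We use the standard inequalities $1/2\le p_c^b\le p_c^s$ for $z=3$ [10].

### B. Ladder lattices

The (10,3)-a lattice has 4 sites and 6 bonds per cell. Any two bonds at a site lie on a common 10-ring, so deleting one site or bond leaves it connected.

Replace each site by a hexagon, and group its corners into three adjacent pairs. Replace each bond by a ladder running from a pair on one hexagon to a pair on the other. The ladder has two rails of $k$ bonds each, joined by $k-1$ rungs. The resulting lattice $X_k$ has $z=3$ and $N=12(k+1)$.

To see that $X_k$ is chain-free, suppose $|\partial S|\le2$. Every ring meets $\partial S$ in an even number of bonds, and every bond lies on a square or a hexagon. A rung, or a hexagon bond joining two rails, lies on two such rings with no other bond in common, so it cannot belong to $\partial S$. Hence $\partial S$ consists of the two rail bonds of one square, or of two of the three remaining bonds of one hexagon. Removing either pair amounts to deleting one bond of (10,3)-a. This does not disconnect the lattice, a contradiction.

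Let each bond be closed with probability $\varepsilon$. A ladder can be crossed only if none of its $k$ pairs of opposite rail bonds is entirely closed. This has probability $(1-\varepsilon^2)^k$, independently for different ladders. Percolation requires this probability to be at least $1/2$, so

$$p_c^b(X_k)\ge 1-\sqrt{\ln 2/k}.\tag{1}$$

### C. Lattices with large rings

The squares in $X_k$ are not essential. Fix $n\ge3$. There are finite 3-regular graphs of arbitrarily large girth and cyclic edge-connectivity [11]. So we can choose one, $W$, with no ring shorter than $3n+3$, in which every cut of at most four bonds separates off one site or two neighboring sites.

Choose three bonds evenly spaced on a shortest ring of $W$. Deleting two or three of them gives a *block* with four or six 2-coordinated *terminals*, at mutual distance at least $n$. Every cut of a block has at least two bonds. Indeed, a cut of $W$ with three or four bonds loses at most one, and a larger cut loses at most three.

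In $X_k$, replace each rung by a four-terminal block and each hexagon by a six-terminal block, attaching one rail bond to each terminal. The new lattice has $z=3$ and at most $6|W|k$ sites per cell. It has no ring shorter than $n$, and Eq. (1) holds by the same argument.

It is also chain-free. A finite nonempty union of whole blocks has at least four boundary bonds. If $|\partial S|\le2$ and $S$ splits a block, then all of $\partial S$ lies in that block. The other blocks form an infinite connected network, so they lie outside $S$. Then $S$ contains no terminal, since no rail bond is cut. Thus $S$ has the same boundary in $W$, where every cut has at least three bonds. This is a contradiction.

### D. Networks with $120^\circ$ angles

A *$120^\circ$ network* is a connected graph with $z=3$, drawn in $\mathbb R^3$ with straight bonds of positive length, such that the three unit vectors from each site toward its neighbors sum to zero. We assume neither periodicity nor equal bond lengths. The three lattices of [2] are examples, as is the honeycomb.

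## III. Methods

### A. From bonds to sites

Comparisons of the following kind were obtained by Chayes and Schonmann [12]. We include a short proof of the form we need.

**Lemma 1.** *On an infinite connected graph with $z=3$, $p_c^s\le\sqrt{p_c^b}$.*

*Proof.* Divide each bond at its midpoint into two half-bonds, each open with probability $s$. This is bond percolation with $p=s^2$. Fix a site $o$ and a finite ball around it, and declare the half-bonds at $o$ and at sites outside the ball open. Consider the event that $o$ is joined to the outside.

At another site $v$ of the ball, change the rule so that its three half-bonds are all open with probability $s$, and otherwise all closed. Condition on the other half-bonds. If the event depends on $v$, then some midpoints next to $v$ are joined to $o$, some are joined to the outside, and none is joined to both. There are only three midpoints, so one of these two classes has a single member, and its half-bond must be open. The event therefore had conditional probability at most $s$ under the old rule. It has probability exactly $s$ under the new one.

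Changing every site in turn gives site percolation with $p=s$, without lowering the probability of the event. Now let the ball grow. ∎

### B. Detours

A *detour of order $r$* for a bond $e$ of $Q$ is a path in $X$ that joins the ends of a copy of $e$ without using that copy, has at most $60r$ bonds, and contains at most 8 copies of any bond of $Q$. Let $r(e)$ be the least integer $r\ge1$ for which one exists, or $\infty$ if there is none.

The next lemma limits the total length of the detours needed along a shortest path. The complication is that a short cycle of $Q$ need not close up in $X$.

**Lemma 2.** *Let $X$ be chain-free and let $P$ be a shortest path between two sites of $Q$. For every integer $1\le R\le N$,*

$$\sum_{e\in P}\min\{r(e),R\}\le 8N.\tag{2}$$

*Proof.* Number the sites of $P$ from left to right as $0,\dots,L$. Join every other site of $Q$ to one neighbor that is closer to $P$. Together with $P$, this gives a spanning tree. The *height* of a site is its distance from $P$, and its *foot* is the site where its branch meets $P$.

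Call the bonds outside the tree *chords*. The feet of a chord are the feet of its ends, and it *spans* the bonds of $P$ between them. The tree lifts to disjoint translates in $X$. A chord is *flat* if its copies join each translate to itself, and *twisted* otherwise.

Fix $r\ge1$, and call a chord *low* if one of its ends has height less than $r$. The path from foot to foot through a low chord has at most $2r$ bonds. Since $P$ is shortest, the two feet are at most $2r$ apart.

There are two ways to find a detour.

**(a)** *If a low flat chord spans $e$, then $r(e)\le r$.* The chord and the tree form a ring in $X$ of length at most $4r$ through a copy of $e$.

**(b)** *Suppose low twisted chords $g$ and $g'$ have feet on opposite sides of $e$, each within $4r$ of $e$, and $g$ does not span $e$. Then $r(e)\le r$.*

Write $e=ab$, with $a$ on the side of $g$. Let $a_t,b_t,e_t$ be their copies in the translate $t$ of the tree. Going from $a$ along the tree, across $g$, and back along the tree gives a closed walk $\alpha$. It avoids $e$, has length at most $12r$, and has displacement $t\ne0$.

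If $g'$ does not span $e$, it gives a similar closed walk $\beta$ at $b$, with displacement $t'\neq0$. Reversing $\beta$ if necessary, we may assume $t+t'\ne0$. Take the walk

$$a_0\xrightarrow{\alpha}a_t\to b_t\xrightarrow{\beta}b_{t+t'}\to a_{t+t'}\xrightarrow{\alpha^{-1}}a_{t'}\to b_{t'}\xrightarrow{\beta^{-1}}b_0 .$$

If $g'$ spans $e$, it gives a walk $\beta$ of length at most $12r$ that avoids all copies of $e$ and leads from $b_0$ to some $a_{t'}$. Take the walk

$$a_0\xrightarrow{\alpha}a_t\to b_t\xrightarrow{\beta}a_{t+t'}\xrightarrow{\alpha^{-1}}a_{t'}\xrightarrow{\beta^{-1}}b_0 .$$

In both cases the walk avoids $e_0$ and has at most $48r+3$ steps. Each of $\alpha$ and $\beta$ uses a bond of $Q$ at most twice. Erasing loops therefore gives a detour of order $r$, proving (b).

Now let $m_r$ be the number of bonds of $P$ with $r(e)>r$, and delete them from the tree. At least $m_r-1$ of the resulting pieces lie between two deleted bonds. Let $n_r$ be the number of sites of height $r$. At most $n_r$ pieces contain such a site.

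Consider a piece between two deleted bonds that contains no site of height $r$. All chords with an end in it are low, so by (a) no flat chord leaves it. A copy of the piece in $X$ has at least three boundary bonds, and only two of them belong to the tree. Hence the piece contains a foot of a low twisted chord.

Let $U_r\subset\{0,\dots,L\}$ be the set of all feet of low twisted chords. Let $J_r$ be the set of real numbers within distance $r$ of $U_r$, and let $k_r$ be its number of components. Within one component, consecutive points of $U_r$ are at most $2r$ apart. We claim that these points lie in at most two pieces.

Otherwise some piece $Z$ contains one of these points but neither the first nor the last. Let $e$ and $e'$ be the deleted bonds to the left and right of $Z$. There is a point of $U_r$ within $2r$ to the left of $e$, and one within $2r$ to the right of $e'$. There are two cases.

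- Every low twisted chord with a foot in $Z$ spans $e$. Then none of them spans $e'$. The last point of $U_r$ in $Z$ is within $2r$ of $e'$, so (b) gives $r(e')\le r$.
- Some low twisted chord with a foot in $Z$ does not span $e$. Take the leftmost such foot in $Z$. The preceding point of $U_r$ is either left of $e$, or is the foot of a low chord spanning $e$. So the chosen foot is within $4r$ of $e$, and (b) gives $r(e)\le r$.

Both cases contradict the choice of the deleted bonds. This proves the claim, and hence

$$m_r\le 1+n_r+2k_r.$$

Finally, $U_r\subset U_{r+1}$, so $J_{r+1}$ contains every point within distance 1 of $J_r$. The components of $J_r$ have integer endpoints, so the length of $J_{r+1}$ exceeds that of $J_r$ by at least $k_r$. Therefore $\sum_{r<R}k_r\le L+2R$. Since $\sum_{r\ge1}n_r\le N-L$, the left side of Eq. (2) is

$$L+\sum_{r=1}^{R-1}m_r\le N+2L+5R\le8N.\qquad∎$$

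### C. Surface and volume at $120^\circ$

Each site of a $120^\circ$ network defines a plane, and the bond directions balance, much as on a minimal surface. We use this analogy to adapt Brendle's proof of the isoperimetric inequality for minimal surfaces [13]. Discrete versions of the underlying Alexandrov–Bakelman–Pucci method were developed for periodic graphs in [14]. Related estimates for balanced networks appear in [15].

**Lemma 3.** *Every finite set of sites $S$ in a $120^\circ$ network satisfies*

$$|\partial S|^2\ge\sqrt3\,\pi\,|S|.\tag{3}$$

*Proof.* Both $|S|$ and $|\partial S|$ add over the components of $S$, so we may assume that $S$ is nonempty and connected. Put $\kappa=|\partial S|/|S|$. Let $\mathbf x(v)$ be the position of $v$, and let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be its unit bond vectors.

Given $u:S\to\mathbb R$, define three numbers at each $v\in S$. If bond $i$ has length $\ell$ and leads to $w\in S$, set $a_i(v)=[u(w)-u(v)]/\ell$. If it leaves $S$, set $a_i(v)=1$. We can choose $u$ so that

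$$a_1(v)+a_2(v)+a_3(v)=\kappa\qquad\text{for all }v\in S.$$

Indeed, this is Poisson's equation on a connected graph with conductances $1/\ell$, and its sources sum to $\kappa|S|-|\partial S|=0$.

For a vector $\boldsymbol\xi$ in the open unit ball, choose $v\in S$ minimizing $u(v)-\boldsymbol\xi\cdot\mathbf x(v)$. Then $\boldsymbol\xi\cdot\mathbf e_i\le a_i(v)$ for all three bonds. For bonds inside $S$ this follows from minimality, and for the others from $|\boldsymbol\xi|<1$.

These three inequalities define an infinite prism. Its cross-section is an equilateral triangle of height $\kappa$ and area $\kappa^2/\sqrt3$. We have shown that the $|S|$ prisms cover the unit ball.

Give the ball the density $(1-|\boldsymbol\xi|^2)^{-1/2}$. Its integral along any straight line through the ball is $\pi$. So the ball has mass $\pi^2$, and each prism contains mass at most $\pi\kappa^2/\sqrt3$. Thus $\pi^2\le|S|\,\pi\kappa^2/\sqrt3$, which is Eq. (3). ∎

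In particular, $120^\circ$ networks are infinite and chain-free. The constant $\sqrt3\pi\approx5.44$ is close to optimal, since hexagonal flakes of the honeycomb have $|\partial S|^2=6|S|$.

### D. Counting cuts

Fix a site $o$. An *enclosure* is a finite connected set $S$ containing $o$ whose complement has only infinite components. We count enclosures with a variant of Karger's random contraction algorithm [16]. This variant comes from the 2026 proof that isoperimetric dimension above one implies $p_c<1$, as described and extended in [7]. We repeat the argument to obtain an explicit constant from Eq. (3).

**Lemma 4.** *A $120^\circ$ network has at most $340^n$ enclosures with $|\partial S|=n$.*

*Proof.* By Eq. (3), these enclosures all lie inside one finite ball. Treat the outside of the ball as a single group, and each site inside as its own group. Call a group *anchored* if it contains $o$ or the outside.

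Repeatedly take a smallest unanchored group $G$, choose a bond of $\partial G$ uniformly at random, and merge $G$ with the group at the other end. Stop when only the two anchored groups remain.

Fix an enclosure $S$ with $|\partial S|=n$. If no bond of $\partial S$ is ever chosen, the final group of $o$ is $S$. Until such a bond is chosen, each group lies on one side of $\partial S$. Both sides are connected and contain an anchored group. Hence, if $d=|\partial G|$ and $h=|\partial G\cap\partial S|$, then $h\le d-1$. By concavity of the logarithm, the step avoids $\partial S$ with probability

$$1-\frac hd\ge e^{-hf(d)},\qquad f(d)=\frac{\ln d}{d-1}.$$

Charge $f(d)$ to each of the $h$ ends of bonds of $\partial S$ that lie in $G$. After the step, $G$ has either joined an anchored group or at least doubled in size. The successive charges to one end therefore occur in groups of size at least $1,2,4,\dots$. Since $f$ is decreasing, they total at most

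$$\gamma=\sum_{j\ge0}f(d_j),\qquad d_j=\Big\lceil(\sqrt3\,\pi\,2^j)^{1/2}\Big\rceil .$$

The first ten values of $d_j$ are $3,4,5,7,10,14,19,27,38,53$, and they contribute less than 2.663. The remaining terms contribute at most

$$\sum_{i\ge0}\frac{\ln74+(i/2)\ln2}{73\cdot2^{i/2}}<0.241.$$

So $\gamma<2.91$. There are $2n$ ends, so along every run that avoids $\partial S$, the product of the avoidance probabilities is at least $e^{-2\gamma n}$. The algorithm thus outputs $S$ with probability at least $e^{-2\gamma n}>340^{-n}$. These events are disjoint for different $S$. ∎

## IV. Results

### A. Chain-free lattices

**Theorem 1.** *There is an absolute constant $c>0$ such that every chain-free lattice with $z=3$ and $N$ sites per cell satisfies*

$$p_c^b\le p_c^s\le1-\frac c{\sqrt N}.\tag{4}$$

*For every $N\ge320$, some such lattice with at most $N$ sites per cell has $p_c^b\ge1-3/\sqrt N$. For each $n$ and all large $N$, this lower bound holds for a lattice with no ring shorter than $n$, with 3 replaced by a constant depending only on $n$.*

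*Proof.* For the lower bounds, use Eq. (1). With $k=\lfloor N/12\rfloor-1$ we have $\ln2/k\le12\ln2/(N-24)\le9/N$ when $N\ge320$. For large rings, use Sec. II C with $k=\lfloor N/(6|W|)\rfloor$.

For the upper bound, close each bond with probability $\varepsilon=c_0/\sqrt N$, with $c_0$ to be chosen. We will find a square lattice of routes in $X$, protect the routes by detours, and apply a contour argument.

*Routes.* Choose a root in $Q$ and a spanning tree of shortest paths from it. Each bond outside the tree defines a closed walk, made of two shortest paths and that bond. Since $X$ is connected, the displacements of these walks generate $\mathbb Z^3$. Choose two walks with independent displacements $\mathbf t_1,\mathbf t_2$.

Lift both walks from each of the sites $o+i\mathbf t_1+j\mathbf t_2$, where $o$ is a copy of the root. Call the lifts *routes*. They are indexed by the bonds of $\mathbb Z^2$. A *step* is a position along a route, and each bond of $X$ is used by at most four steps.

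Put $R=\lceil\sqrt N\rceil$. A step is *protected* if it comes from one of the four shortest paths and its bond has $r(e)\le R$. Give it a detour of order $r(e)$, using translates of one fixed choice for each $e$. All other steps are *exposed*. Then:

1. Each route has at most $17\sqrt N$ exposed steps, by Lemma 2.
2. The detours of each route have total length at most $960N$, by Lemma 2.
3. Each bond $f$ of $X$ lies on the detours of at most $8000\sqrt N$ steps.

To check the last statement, note that the image of such a step in $Q$ is within distance $60R$ of a fixed end of the image of $f$. Each of the four shortest paths has at most $122R$ such bonds. Each of these contributes at most 8 steps, and $32\cdot122R\le8000\sqrt N$.

*Failure of many routes.* Call a step *broken* if its bond is closed and either it is exposed or its detour contains a closed bond. In the latter case choose one such bond as its *partner*. Say that a route *fails* if it has a broken step. The ends of a route that does not fail are joined by an open path.

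Suppose that $k$ given routes all fail, and choose one broken step from each. At least $k/4$ of these steps use distinct bonds. Among those, draw an arrow from one step to another when the partner of the first is the bond of the second. Each step has at most one outgoing arrow and no arrow to itself, so the resulting graph is 3-colorable. We can therefore keep at least $k/12$ steps whose bonds are distinct from one another and from all their partners.

Such a family, with $j$ steps and $j'$ distinct partners, is entirely closed with probability $\varepsilon^{j+j'}$. Let $w_f$ be the number of steps in the $k$ routes whose detours contain $f$. For any $\lambda\ge1$, insert the factor $\lambda^{j-k/12}\ge1$ and sum over families, grouping the protected steps by partner. This gives

$$\Pr(\text{all }k\text{ fail})\le\lambda^{-k/12}\,(1+\lambda\varepsilon)^{17k\sqrt N}\prod_f\Big[1+\varepsilon\big((1+\lambda\varepsilon)^{w_f}-1\big)\Big].\tag{5}$$

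Take $\lambda=(10\mathrm e)^{12}$ and $c_0=1/(8000\lambda)$. By statement 3, $\lambda\varepsilon w_f\le1$, so $(1+\lambda\varepsilon)^{w_f}-1\le2\lambda\varepsilon w_f$. By statement 2, $\sum_fw_f\le960Nk$. Hence Eq. (5) is at most

$$\lambda^{-k/12}\exp\!\big[(17\lambda c_0+1920\lambda c_0^2)k\big]\le10^{-k}.$$

*Contours.* If $o$ lies in a finite cluster, the origin of $\mathbb Z^2$ is surrounded by a dual circuit that crosses only failed routes. There are at most $k3^k$ such circuits of length $k$, and $\sum_{k\ge4}k(0.3)^k<1$. So $o$ lies in an infinite cluster with positive probability, and $p_c^b\le1-c_0/\sqrt N$. Lemma 1 now gives Eq. (4) with $c=c_0/2$. ∎

The bond estimate used only the chain-free condition and two independent translations. It therefore holds for any coordination numbers and in any dimension $d\ge2$.

### B. Networks with $120^\circ$ angles

**Theorem 2.** *Every $120^\circ$ network, periodic or not, satisfies*

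$$p_c^b\le1-\frac1{340},\qquad p_c^s\le1-\frac1{680}.\tag{6}$$

*Proof.* Let $1-p<1/340$. If the cluster of $o$ is finite, filling its holes gives an enclosure whose boundary is closed. By Lemma 4, for large $n_0$ there is a positive probability that no enclosure with $|\partial S|\ge n_0$ has a closed boundary.

By Eq. (3), the boundaries of the remaining enclosures involve only finitely many bonds. These are all open with positive probability. Both events are increasing, so by Harris's inequality [10] they occur together with positive probability. The cluster of $o$ is then infinite. The site bound follows from Lemma 1. ∎

**Table I.** Thresholds for $z=3$. The first three rows are the simulation results of [2].

| Lattice or class | $p_c^s$ | $p_c^b$ |
|---|---|---|
| (10,3)-b | 0.565442(40) | 0.546694(33) |
| (10,3)-a | 0.571404(40) | 0.551060(37) |
| (8,3)-a | 0.577962(33) | 0.555700(22) |
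| Any $120^\circ$ network | $\le1-1/680$ | $\le1-1/340$ |
| Highest chain-free, at most $N$ sites per cell | $1-\Theta(N^{-1/2})$ | $1-\Theta(N^{-1/2})$ |

## V. Discussion

The agreement among the first three rows of Table I is not forced by coordination number and dimension. Formulas using only these two quantities have been criticized before [17]. Theorem 1 shows that they fail even when every site has exactly three neighbors, chains are excluded, and all rings are long.

The chain-free condition does have a definite effect. Inserting chains of 2-coordinated sites gives $1-p_c$ of order $1/N$, because one defect breaks a chain. A ladder needs two defects, which gives $N^{-1/2}$, and Eq. (4) shows that no other design improves on this order. The same law holds with $N$ replaced by the number $m$ of sites inequivalent under the space group, since a primitive cell has between $m$ and $48m$ sites.

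Exact $120^\circ$ angles rule out long thin connections, by Eq. (3). For general infinite networks, no fixed tolerance in the angles can be allowed. A honeycomb rolled into a wide tube has angles arbitrarily close to $120^\circ$, yet its threshold is 1.

We have not improved the numerical estimates of [2], and our constants are not sharp. The constant $c$ from the contour argument is very small, and the limit of $\sqrt N(1-p_c)$ for the extremal lattices, if it exists, remains unknown. We conjecture that the honeycomb, with $p_c^b=1-2\sin(\pi/18)\approx0.6527$, has the highest threshold of all $120^\circ$ networks. Our examples with large rings also need not satisfy Wells's further condition that every angle lie on a shortest ring.

In summary, crystals with three nearest neighbors and no chains can have thresholds arbitrarily close to 1, and the distance from 1 can be of order $N^{-1/2}$ but no smaller. Requiring $120^\circ$ bond angles keeps both thresholds a fixed distance below 1.
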